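\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{mathptmx}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Uc}{\mathcal U}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title{On the regularity of binomial edge ideals of arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every graph $G$ on $n$ vertices and every field, we show that the regularity of the binomial edge ideal $J_G$ agrees, up to an absolute constant factor, with the regularity of an explicit monomial edge ideal. We deduce that it equals the largest size of an induced matching in a cut of $G$, up to a factor $O(\log\log n)$. We also prove a stability version of the Matsuda--Murai conjecture with the optimal constant.
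\end{abstract}
\maketitle

\section*{Introduction}

The binomial edge ideal of a simple graph $G$ on $[n]$, defined in \cite{HHHKR} and \cite{Oh}, is the ideal
\[
J_G=(x_iy_j-x_jy_i:\{i,j\}\in E(G))
\]
of $S=K[x_1,\ldots,x_n,y_1,\ldots,y_n]$, where $K$ is a field. A central problem about these ideals is to read the regularity of $S/J_G$ from the graph.

Ene and Zarojanu \cite{EZ} solved it for closed graphs by establishing two equalities. First, $J_G$ has the same regularity as a monomial edge ideal, namely its lexicographic initial ideal. Second, by a theorem of Woodroofe \cite{W}, this regularity is an induced matching number, which they computed from the induced paths of $G$. Formulas were later found for other special classes, such as bipartite graphs with $J_G$ Cohen--Macaulay \cite{JK} and block graphs \cite{L}. By the theorem of Conca and Varbaro \cite{CV}, $J_G$ and its initial ideal always have the same regularity, but in general the initial ideal has generators of high degree.

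For arbitrary graphs, the known bounds are far apart. The lower bounds of Matsuda and Murai \cite{MM} and of LaClair \cite{L} come from induced paths. The upper bounds for $\reg(S/J_G)$ include $n-1$ \cite{MM}, its refinement by the clique number \cite{ERT}, and the largest number of edges no two of which lie in a common clique \cite{RSK}. For the complete bipartite graph $K_{m,m}$ with $m\geq2$, all three are at least $n-1$, while the regularity is $2$ \cite{SZ}.

In this paper we show that both equalities of \cite{EZ} have approximate forms which hold for all graphs and all fields. Let $G\times K_k$ be the tensor product of $G$ with a complete graph, and let $\rho(\Gamma)$ denote the regularity of the quotient by the monomial edge ideal of a graph $\Gamma$. In Theorem~\ref{main} we prove that, for $k\geq n^2$,
\[
\tfrac14\,\rho(G\times K_k)\leq \reg(S/J_G)\leq \tfrac32\,\rho(G\times K_k).
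\]
Next, let $\mu(G)$ be the largest $t$ for which there are distinct vertices $a_1,\ldots,a_t,b_1,\ldots,b_t$ such that $a_i$ is adjacent to $b_j$ exactly when $i=j$. Edges among the $a_i$, and among the $b_i$, are allowed. The second part of Theorem~\ref{main} states that, for an absolute constant $C$,
\[
\mu(G)\leq\reg(S/J_G)\leq C\,\mu(G)\log\log n.
\]
The lower bound is a special case of the one in \cite{L}. The upper bound says that, apart from a doubly logarithmic factor, such matchings are the only cause of large regularity. For instance, in any class of graphs closed under induced subgraphs, the largest regularity on at most $n$ vertices is either $O(\log\log n)$ or at least $\lfloor n/2\rfloor$; see Corollary~\ref{jump}. Example~\ref{gap} shows that the factor $\log\log n$ cannot be replaced by a constant. We do not know whether its order is optimal.

Matsuda and Murai \cite{MM} conjectured, and Kiani and Saeedi Madani \cite{KS} proved, that only paths have regularity $n-1$. In Theorem~\ref{stability} we prove a quantitative form of this statement. If $\lambda(G)$ is the largest number of edges in an induced subgraph whose components are paths, then $n-1-\reg(S/J_G)$ lies between $\frac13(n-1-\lambda(G))$ and $n-1-\lambda(G)$. The constant $\frac13$ is optimal.

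Our starting point is the generic initial ideal of $J_G$, found by Conca, De Negri and Gorla \cite{CDG}. The main new step is a short resolution of the resulting simplicial complexes by independence complexes of subgraphs of $G\times K_k$. It is in the spirit of the bounds for Leray numbers of projections in \cite{KM2}, but it does not depend on the size of the fibers. We also need an auxiliary estimate for monomial edge ideals. Its closest predecessors concern edge ideals with linear syzygies: the logarithmic bound of Dao, Huneke and Schweig \cite{DHS}, and the doubly logarithmic bound of Constantinescu, Kahle and Varbaro \cite{CKV} in the Cohen--Macaulay case. Our proof of it combines a count of faces, as in \cite{CKV}, with an $\varepsilon$-net \cite{HW}.

\section{Preliminaries}

Here we fix our conventions and translate the regularity of $J_G$ into simplicial terms. Homology has coefficients in $K$, and $\log$ has base $2$. None of our invariants changes under field extension, so we assume that $K$ is algebraically closed.

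\subsection{Graphs.}
We write $G[F]$ for the subgraph induced on $F$, and $N(F)$ for the set of vertices with a neighbor in $F$. Thus $N(F)$ may meet $F$. The induced matching number of $G$ is denoted by $\nu(G)$; clearly $\nu(G)\leq\mu(G)$. The complex of independent sets is $\Ind(G)$. The graph $G\times K_k$ has vertex set $[n]\times[k]$, and $(v,\alpha)$ is adjacent to $(w,\beta)$ when $\{v,w\}\in E(G)$ and $\alpha\neq\beta$.

We abbreviate $r(G)=\reg(S/J_G)$. By \cite[Corollary 2.2]{MM}, $r(G)$ does not increase on passing to an induced subgraph. The binomial edge ideal of a disjoint union of paths is a complete intersection of quadrics, so $r(G)\geq\lambda(G)$.

\subsection{Convex families.}
A family $\Fc$ of subsets of a finite ordered set $V$ is {\em convex} if $F_1\subset F\subset F_2$ and $F_1,F_2\in\Fc$ imply $F\in\Fc$. Let $C(\Fc)$ be the chain complex with basis $\Fc$ and the simplicial differential, in which sets outside $\Fc$ are replaced by zero. We grade it {\em by cardinality} and write $H_i(\Fc)$ for its homology. For a simplicial complex this is the reduced homology in dimension $i-1$. For $W,P\subset V$ put
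\[
\Fc|_W=\{F\in\Fc:F\subset W\},\qquad \Fc/P=\{F\subset V\setminus P:F\cup P\in\Fc\}.
\]

The monomials with support in $\Fc$ form a basis of a module $K[\Fc]$ over $R=K[u_v:v\in V]$. It is a quotient of two squarefree monomial ideals, so its Betti numbers lie in squarefree degrees. Its Koszul complex in degree $W$ is dual to $C(\Fc|_W)$. This gives Hochster's formula in the form
\[
\reg\Fc:=\reg K[\Fc]=\max\{i: H_i(\Fc|_W)\neq0\text{ for some }W\subset V\}.
\]
In particular, $\rho(\Gamma)=\reg\Ind(\Gamma)\geq\nu(\Gamma)$. For $v\in V$ there is a long exact sequence
\begin{equation}\label{les}
\cdots\to H_i(\Fc|_{V\setminus v})\to H_i(\Fc)\to H_{i-1}(\Fc/v)\to H_{i-1}(\Fc|_{V\setminus v})\to\cdots.
\end{equation}
Hence both $\Fc|_W$ and $\Fc/P$ have regularity at most $\reg\Fc$. We call $\Fc$ a {\em cone} with apex $v$ if it is closed under adding and removing $v$. A cone has no homology.

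Kalai and Meshulam \cite{KM} proved that $\reg(R/(I+I'))\leq\reg(R/I)+\reg(R/I')$ for squarefree monomial ideals $I,I'$. Together with the sequence $0\to(I+I')/I\to R/I\to R/(I+I')\to0$, this yields
\begin{equation}\label{km}
\reg(\Delta\cap\Uc)\leq\reg\Delta+\reg\Uc
\end{equation}
whenever $\Delta$ is a simplicial complex and $\Uc$ is closed under taking supersets.

\subsection{Initial ideals and separation complexes.}
We use the $\mathbb Z^n$-grading of $S$ in which $x_v$ and $y_v$ have the $v$th unit vector as degree. By \cite[Theorem 2.1]{CDG}, the multigraded generic initial ideal of $J_G$ is generated by the monomials $x_ix_jy_{a_1}\cdots y_{a_t}$, where $i,a_1,\ldots,a_t,j$ is a path of $G$ and $t\geq 0$. Thus $J_G$ is a Cartwright--Sturmfels ideal, and all its initial ideals are squarefree after any multigraded change of coordinates \cite{CDG}. By \cite[Corollary 2.7]{CV}, a squarefree initial ideal has the same regularity as the original ideal.

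Let $\Tc$ be a collection of disjoint subsets of $[n]$, called {\em classes}. Its {\em separation complex} is
\[
\Delta(G,\Tc)=\{F\subset[n]:\text{no component of }G[F]\text{ meets two classes}\}.
\]
The results just quoted have the following consequence.

\begin{Lemma}\label{sep}
We have $\reg\Delta(G,\Tc)\leq r(G)$ for every $\Tc$. Equality holds for some $\Tc$ whose classes are singletons.
\end{Lemma}

\begin{proof}
Let $T_1,\ldots,T_q$ be the classes and $T$ their union. Choose distinct $p_1,\ldots,p_q\in K$. Put $z_v=y_v-p_sx_v$ for $v\in T_s$, and $z_v=y_v$ for $v\notin T$. In the coordinates $x_v,z_v$, take a graded term order which prefers first a smaller degree in $\{z_v\}_{v\in T}$, and then a larger degree in $\{z_v\}_{v\notin T}$. Let $I$ be the initial ideal of $J_G$.

The monomials of multidegree $a$ which are smaller than $x^a$ are exactly those divisible by some $z_v$ with $v\in T$. Hence $x^a\in I$ if and only if $x^a\in J_G+(z_v:v\in T)$. Since $I$ is radical, $\prod_{v\in F}x_v\notin I$ if and only if $J_G+(z_v:v\in T)$ has a zero with $x_v\neq0$ for all $v\in F$. At such a zero, $y_v/x_v$ is constant on the components of $G[F]$ and equals $p_s$ on $F\cap T_s$, so $F\in\Delta(G,\Tc)$. Conversely, for $F\in\Delta(G,\Tc)$ we can choose such ratios on $F$ and set the other variables to zero. Thus $\Delta(G,\Tc)$ is a restriction of the Stanley--Reisner complex of $I$, which proves the inequality.

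Now let $\Sigma$ be the Stanley--Reisner complex of the generic initial ideal. A set of variables is a face exactly when its $x$-variables lie in different components of the subgraph induced on all its indices. Choose $W$ minimal with $H_{r(G)}(\Sigma|_W)\neq0$. If $x_v,y_v\in W$, then $(\Sigma|_W)/x_v$ is a cone with apex $y_v$, and \eqref{les} contradicts minimality. So $W$ has at most one variable for each vertex. Then $\Sigma|_W$ is a restriction of $\Delta(G,\Tc)$ for $\Tc=\{\{v\}:x_v\in W\}$.
\end{proof}

\section{Regularity}

Our main result is the following.

\begin{Theorem}\label{main}
Let $G$ be a graph on $[n]$, $n\geq3$, with at least one edge.
\begin{enumerate}
\item[(a)] Let $k\geq n^2$ and $\rho=\rho(G\times K_k)$. Then
\[
\tfrac12\rho-\nu(G)\leq\reg(S/J_G)\leq\rho+\nu(G).
\]
In particular, $\frac14\rho\leq\reg(S/J_G)\leq\frac32\rho$.
\item[(b)] There is a constant $C$, independent of $G$ and $K$, such that
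\[
\mu(G)\leq\reg(S/J_G)\leq C\,\mu(G)\log\log n.
\]
\end{enumerate}
\end{Theorem}

The proof rests on a smaller model for the independence complexes of $G\times K_k$. An induced subgraph of this product is given by a set $W\subset[n]$ and a nonempty finite list of colors $Z_w$ for each $w\in W$. We denote it by $G_Z$.

For $F\subset W$, let $F'$ be the set of non-isolated vertices of $G[F]$. A {\em coloring} of $F$ is a function $\varphi$ on $F'$ which is constant on each component of $G[F']$ and satisfies $\varphi(w)\in Z_w$. Let $C(Z)$ be the chain complex with a basis element $(F,\varphi)$ of degree $|F|$ for each coloring. Its differential is the simplicial one, with $\varphi$ restricted to $(F\setminus w)'$ when $w$ is removed.

\begin{Lemma}\label{model}
For all $i$ we have $H_i(\Ind(G_Z))\cong H_i(C(Z))$.
\end{Lemma}

\begin{proof}
Order the vertices of $G_Z$ lexicographically. An independent set $\sigma$ with projection $F\subset W$ consists of a coloring $\varphi$ of $F$ and an arbitrary nonempty subset of $Z_w$ for each $w\in F\setminus F'$. Send $\sigma$ to $(F,\varphi)$ if $|\sigma|=|F|$, and to zero otherwise. This is a chain map. Indeed, if $|\sigma|=|F|+1$, then exactly two terms of $\partial\sigma$ have nonzero image, and they have the same image and opposite signs.

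Filter both complexes by $|F|$. In the associated graded complex of the source, the summand belonging to $(F,\varphi)$ is a shifted tensor product of the unaugmented chain complexes of the simplices on $Z_w$, $w\in F\setminus F'$. Its homology is one-dimensional and maps onto the span of $(F,\varphi)$. Hence the chain map is a quasi-isomorphism.
\end{proof}

\begin{Proposition}\label{upper}
If $k\geq n^2$, then $r(G)\leq\rho(G\times K_k)+\nu(G)$.
\end{Proposition}

\begin{proof}
Put $r=r(G)$ and $\nu=\nu(G)$. By Lemma~\ref{sep}, there are $T\subset W\subset[n]$ with $H_r(\Delta)\neq0$, where $\Delta$ consists of the sets $F\subset W$ such that each component of $G[F]$ has at most one vertex in $T$. We resolve $\Delta$ by letting the colors vary in a tree.

Partially order $[n]$ by placing $1$ below all other elements, which are left incomparable. Let $L$ be the nerve of this poset. It is the simplicial set whose set $L_j$ of $j$-simplices consists of the weakly increasing sequences of length $j+1$. It is contractible and one-dimensional, and $|L_j|=1+(n-1)(j+1)$. Define lists
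\[
Z^j_w=\{(w,\ldots,w)\}\ \text{ for }w\in T,\qquad Z^j_w=L_j\ \text{ for }w\in W\setminus T.
\]
The face and degeneracy maps of $L$ respect these lists. Therefore $j\mapsto C(Z^j)$ is a simplicial object in the category of chain complexes. Its normalization is a double complex whose $j$th column $N_j$ is a direct summand of $C(Z^j)$; see \cite[Section 8.3]{Wei}.

Fix $F\subset W$. As $j$ varies, the colorings of $F$ form a simplicial set. It is empty if $F\notin\Delta$. If $F\in\Delta$, it is the product $L^f$, where $f$ is the number of components of $G[F']$ disjoint from $T$. One edge from each such component gives an induced matching, so $f\leq\nu$. The product $L^f$ is contractible and has no nondegenerate simplex of dimension greater than $f$.

It follows that $N_j=0$ for $j>\nu$, and that the augmentation $(F,\varphi)\mapsto F$ gives an exact sequence of complexes
\[
0\to N_\nu\to\cdots\to N_1\to N_0\to C(\Delta)\to0.
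\]
Since $H_r(\Delta)\neq0$, we have $H_{r-j}(N_j)\neq0$ for some $j\leq\nu$. Then $H_{r-j}(C(Z^j))\neq0$. As $|L_j|\leq n^2\leq k$, Lemma~\ref{model} gives $\rho(G\times K_k)\geq r-\nu$.
\end{proof}

For the opposite inequality we must also control conditions which force vertices to be connected. Given $A\subset[n]$ and $F\subset[n]\setminus A$, let $A(F)$ be the union of the components of $G[F\cup A]$ which meet $A$.

\begin{Lemma}\label{dom}
Let $\Uc$ be the family of all $F\subset[n]\setminus A$ such that every vertex outside $A$ has a neighbor in $A(F)$. Then $\reg\Uc\leq r(G)$.
\end{Lemma}

\begin{proof}
Let $W\subset[n]\setminus A$ and $B=[n]\setminus(A\cup W)$. The complex $\Sigma=\Delta(G,\{A,B\})/A$ consists of the sets $F\subset W\cup B$ with $A(F)\cap B=\emptyset$. The set $D(F)=N(A(F))\setminus A$ grows with $F$. If we filter $C(\Sigma)$ by $|D(F)|$, the associated graded complex is the direct sum of the chain complexes of the families $\Sigma_D=\{F\in\Sigma:D(F)=D\}$.

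If $u\in(W\cup B)\setminus D$, then adding or removing $u$ does not change $A(F)$ for $F\in\Sigma_D$, so $\Sigma_D$ is a cone. The only remaining family is $\Sigma_{W\cup B}$. Its members avoid $B$, because a vertex of $F\cap B$ would lie in $A(F)$. Hence $\Sigma_{W\cup B}=\Uc|_W$. We obtain $H_i(\Uc|_W)\cong H_i(\Sigma)$, which vanishes for $i>r(G)$ by Lemma~\ref{sep}.
\end{proof}

\begin{Proposition}\label{lower}
For every $k$ we have $\rho(G\times K_k)\leq2r(G)+2\nu(G)$.
\end{Proposition}

\begin{proof}
By Lemma~\ref{model}, we must show that $H_i(C(Z))=0$ for $i>2r(G)+2\nu(G)$ and all lists $Z$. Passing to an induced subgraph, we may assume that $W=[n]$.

{\em Step 1: a filtration.} Put $T(F)=N(F')$, and note that $F\cap T(F)=F'$. Number the edges of $G$ in lexicographic order, comparing the larger endpoints first. The {\em anchor} of a component of $G[F']$ is its largest edge. Attach to $F$ the triple
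\[
\bigl(|T(F)|,\ -(\text{number of components of }G[F']),\ \text{sum of the numbers of the anchors}\bigr),
\]
and order the triples lexicographically.

Let $F_1\subset F_2$. Then $T(F_1)\subset T(F_2)$. If equality holds, every vertex of $F_2'$ has a neighbor in $F_1'$, so every component of $G[F_2']$ contains a component of $G[F_1']$. If the numbers of components also agree, then inclusion is a bijection between the components, and the anchors can only increase. Hence the triple of $F_1$ is at most that of $F_2$. If the triples are equal, then $T(F_1)=T(F_2)$ and the anchors are the same.

So the triples define a filtration of $C(Z)$. The associated graded complex is a direct sum of complexes $C(\Fc)$. Here $\Fc$ is obtained by fixing $T=T(F)$, the anchors $e_1,\ldots,e_c$, and their colors $\alpha_1,\ldots,\alpha_c$. We have $c\leq\nu(G)$, so it suffices to prove that $\reg\Fc\leq2r(G)+2c$.

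{\em Step 2: a resolution.} Let $\Ec$ be the family of all $F$ such that $T(F)=T$ and $G[F']$ has exactly $c$ components $C_1(F),\ldots,C_c(F)$, with $e_s\subset C_s(F)$. If $e_s=\{v,w\}$ with $v>w$, put
\[
B_s=\{u:u>v\}\cup\{u\in N(v):u>w\}\cup\{u:\alpha_s\notin Z_u\}.
\]
Then $\Fc$ consists of the $F\in\Ec$ with $C_s(F)\cap B_s=\emptyset$ for all $s$. For a set $Q$ of pairs $(s,u)$ with $u\in B_s$, let
\[
\Ec_Q=\{F\in\Ec: u\in C_s(F)\text{ for all }(s,u)\in Q\}.
\]
These families are convex, as Step 3 shows, and they are closed under taking supersets within $\Ec=\Ec_\emptyset$. The inclusions, with the usual signs, give a complex
\[
\cdots\to\bigoplus_{|Q|=2}K[\Ec_Q]\to\bigoplus_{|Q|=1}K[\Ec_Q]\to K[\Ec].
\]
In a multidegree with support $F\in\Ec$, this is the augmented chain complex of the simplex on $\{(s,u):u\in B_s\cap C_s(F)\}$. That set is empty exactly when $F\in\Fc$. So the complex resolves $K[\Fc]$, and
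\begin{equation}\label{res}
\reg\Fc\leq\max_Q\,(\reg\Ec_Q-|Q|).
\end{equation}

{\em Step 3: the terms of the resolution.} Suppose that $\Ec_Q$ is nonempty. Then the sets $P_s=e_s\cup\{u:(s,u)\in Q\}$ are disjoint subsets of $T$. Put $P=\bigcup_sP_s$ and $A=\bigcup_se_s$. Let $\Tc$ consist of $P_1,\ldots,P_c$ and the singletons outside $T$. We claim that $F\in\Ec_Q$ if and only if $F\supset P$ and
\begin{enumerate}
\item[(i)] $F\in\Delta(G,\Tc)$;
\item[(ii)] no vertex of $F\cap T$ has a neighbor outside $T$;
\item[(iii)] each vertex of $T\setminus A$ has a neighbor in a component of $G[F\cap T]$ meeting $A$.
\end{enumerate}
These conditions are necessary, since $F\cap T=F'$ and $N(F')=T$ for $F\in\Ec_Q$. Conversely, assume that they hold. By (i) and (ii), the vertices of $F\setminus T$ are isolated in $G[F]$. Each vertex of $A$ has a neighbor in $A$, so (iii) shows that $F'=F\cap T$ and that every component of $G[F']$ meets $A$. By (ii) and (iii), $T(F)=T$. Finally, by (i), each component of $G[F']$ contains exactly one $e_s$, and this component contains $P_s$. This proves the claim.

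Thus $\Ec_Q/P$ is the intersection of two families. Conditions (i) and (ii) define a restriction of $\Delta(G,\Tc)/P$. Condition (iii) does not involve the vertices outside $T$, and on $T\setminus P$ it defines $\Uc/(P\setminus A)$, where $\Uc$ is the family of Lemma~\ref{dom} for $G[T]$ and $A$. Lemmas~\ref{sep} and~\ref{dom}, together with \eqref{km}, give $\reg(\Ec_Q/P)\leq2r(G)$. Every member of $\Ec_Q$ contains $P$, so
\[
\reg\Ec_Q=|P|+\reg(\Ec_Q/P)\leq2c+|Q|+2r(G).
\]
Now \eqref{res} completes the proof.
\end{proof}

The last ingredient is an estimate for monomial edge ideals.

\begin{Lemma}\label{net}
Let $\Gamma$ be a graph with $m\geq4$ vertices, and let $d\geq\mu(\Gamma)$ be a positive integer. Then $\rho(\Gamma)\leq d\,(2^{12}+30\log\log m)$.
\end{Lemma}

\begin{proof}
Let $f(s)$ be the largest $i$ such that $H_i(\Ind(\Gamma[U]))\neq0$ for some $U$ with $|U|\leq sd$. Then $f(s)\leq sd$ and $f(m)=\rho(\Gamma)$. We show that
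\begin{equation}\label{rec}
f(s)\leq5d+f(s^{7/8})\qquad\text{for }s\geq2^{12}.
\end{equation}
Since $(7/8)^6<1/2$, at most $6\log\log m$ applications of \eqref{rec} bring $s=m$ below $2^{12}$, which gives the lemma.

Let $0<|U|\leq sd$ and $H_i(\Ind(\Gamma[U]))\neq0$. From now on we work in $\Gamma[U]$. The {\em closure} of an independent set $\sigma$ is $\bar\sigma=\{u:N(u)\subset N(\sigma)\}$; it contains $\sigma$. Let $\tau\subset\sigma$ be minimal with $N(\tau)=N(\sigma)$. Each vertex of $\tau$ has a neighbor which is adjacent to no other vertex of $\tau$, and these neighbors lie outside $\sigma$. Hence $|\tau|\leq d$. So the number of closures is at most
\[
\sum_{j\leq d}\binom{|U|}{j}\leq s^d(1+1/s)^{|U|}\leq(es)^d=:M.
\]
Choose $\lceil s^{1/2}\ln M\rceil$ vertices uniformly and independently at random. They miss a given set of size at least $ds^{1/2}$ with probability less than $1/M$. Hence there is a set $P$, with $|P|\leq ds^{1/2}\ln(es)+1$, which meets every closure of size at least $ds^{1/2}$.

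Call an independent set $\sigma\subset U\setminus P$ {\em good} if there is a set $Y$ with
\[
P\setminus N(\sigma)\subset Y\subset U\setminus(\sigma\cup N(\sigma)),\qquad H_{i-|\sigma|}(\Ind(\Gamma[Y]))\neq0.
\]
Fix a minimal such set $Y_\sigma$ for each good $\sigma$. The empty set is good. By minimality and \eqref{les}, the set $\sigma\cup\{v\}$ is good for every $v\in Y_\sigma\setminus P$.

Suppose that $\sigma$ is good and $u\in P\cap\bar\sigma$. Since $\sigma$ is independent, $u\notin N(\sigma)$. Thus $u$ is an isolated vertex of $\Gamma[Y_\sigma]$, and $\Ind(\Gamma[Y_\sigma])$ is a cone, which is impossible. Therefore $|\bar\sigma|<ds^{1/2}$ for every good $\sigma$.

Assume that $|Y_\sigma\setminus P|>ds^{3/4}$ for all good $\sigma$ with $|\sigma|<5d$. Then more than $(ds^{3/4})^{5d}$ sequences of length $5d$ have a good underlying set. Each lies in a closure of size less than $ds^{1/2}$, so there are at most $M(ds^{1/2})^{5d}$ of them. This gives $s^{5/4}<es$, which is false. Consequently some good $\sigma$ with $|\sigma|<5d$ satisfies
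\[
|Y_\sigma|\leq d\bigl(s^{3/4}+s^{1/2}\ln(es)+1\bigr)\leq ds^{7/8},
\]
where we used $s\geq2^{12}$. Then $i-5d\leq f(s^{7/8})$, and \eqref{rec} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $a_1,\ldots,a_t,b_1,\ldots,b_t$ realize $t=\mu(G)$, and put $A=\{a_1,\ldots,a_t\}$ and $B=\{b_1,\ldots,b_t\}$. The restriction of $\Delta(G,\{A,B\})$ to $A\cup B$ is the independence complex of $t$ disjoint edges. Lemma~\ref{sep} gives $\mu(G)\leq r(G)$.

The first assertion of (a) is the content of Propositions~\ref{upper} and~\ref{lower}. The second follows from $\nu(G)\leq r(G)$ and $2\nu(G)\leq\nu(G\times K_2)\leq\rho$.

For the upper bound in (b), we show that $\mu(G\times K_k)\leq16\mu(G)$. Let the pairs $(a_i,\alpha_i),(b_i,\beta_i)$ realize $\mu(G\times K_k)$. Choose $X\subset[n]$ and $\Lambda\subset[k]$ uniformly at random, and retain the index $i$ if
\[
a_i\in X,\quad b_i\notin X,\quad \alpha_i\in\Lambda,\quad \beta_i\notin\Lambda.
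\]
Since $a_i\neq b_i$ and $\alpha_i\neq\beta_i$, this has probability $1/16$. For retained $i,j$ we have $a_i\neq b_j$ and $\alpha_i\neq\beta_j$. Hence $a_i$ is adjacent to $b_j$ in $G$ exactly when $i=j$, and in particular the retained vertices are distinct. So at most $\mu(G)$ indices are retained, and taking expectations proves the inequality.

Now take $k=n^2$. By Proposition~\ref{upper} and Lemma~\ref{net},
\[
r(G)\leq16\mu(G)\bigl(2^{12}+30\log\log n^3\bigr)+\mu(G),
\]
and (b) follows.
\end{proof}

Since $\mu(G)$ is purely combinatorial, we get a uniform bound on the influence of the field.

\begin{Corollary}
A change of the base field alters $\reg(S/J_G)$ by a factor of at most $C\log\log n$.
\end{Corollary}

For graphs of bounded chromatic number, such as bipartite or planar graphs, ordinary induced matchings suffice.

\begin{Corollary}
If $G$ has chromatic number $\chi$, then
\[
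\nu(G)\leq\reg(S/J_G)\leq C\chi(\chi-1)\,\nu(G)\log\log n.
\]
\end{Corollary}

\begin{proof}
Fix a proper vertex coloring, and sort the pairs $(a_i,b_i)$ realizing $\mu(G)$ by their ordered pairs of colors. Each group is an induced matching, so $\mu(G)\leq\chi(\chi-1)\nu(G)$.
\end{proof}

\begin{Corollary}\label{jump}
Let $\mathcal C$ be a class of graphs closed under induced subgraphs, and let $r_{\mathcal C}(n)$ be the maximum of $\reg(S/J_G)$ over its members with at most $n$ vertices. Consider three families, indexed by $t\geq1$: the graphs consisting of $t$ disjoint edges; the graphs $K_t$ with a pendant edge at each vertex; and the graphs formed by two copies of $K_t$ joined by a perfect matching. If $\mathcal C$ contains one of these families, then $r_{\mathcal C}(n)\geq\lfloor n/2\rfloor$. Otherwise $r_{\mathcal C}(n)=O(\log\log n)$.
\end{Corollary}

\begin{proof}
The $t$th member of each family has $2t$ vertices and $\mu=t$, which gives the first assertion. If $\mu$ is unbounded on $\mathcal C$, apply Ramsey's theorem first to the $a_i$ and then to the $b_i$. It shows that $\mathcal C$ contains arbitrarily large members, hence all members, of one family. If $\mu$ is bounded, Theorem~\ref{main}(b) applies.
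\end{proof}

Some growing factor is needed in Theorem~\ref{main}(b). The following example uses the reflection construction of Davis \cite{D}, a version of which is applied to edge ideals in \cite{CKV}. Related examples with a bounded gap appear in \cite[Section 4]{PYZ}.

\begin{Example}\label{gap}
There are graphs with $\mu\leq4$ and arbitrarily large $r$.

Let $B$ be a bipartite graph with nonempty sides $X,Y$, and put $D(B)=\{F\subset X:N(F)\neq Y\}$. Filtering $\Ind(B)$ by the part of a face which lies in $X$, we get
\[
H_{i+1}(\Ind(B))\cong H_{i+1}(2^X\setminus D(B))\cong H_i(D(B)).
\]
Define a bipartite graph $B^+$ as follows. One side consists of the pairs $(x,\varepsilon)$ with $x\in X$ and $\varepsilon\in\{0,1\}^{N(x)}$. The other side is $\{0,1\}^Y$. We join $(x,\varepsilon)$ to $g$ when $g|_{N(x)}\neq\varepsilon$.

If $\nu(B)\leq2$, then $\nu(B^+)\leq2$. Indeed, let the edges $\{(x_s,\varepsilon_s),g_s\}$, $s=1,2,3$, form an induced matching. The coordinatewise majority $g$ of $g_1,g_2,g_3$ restricts to each $\varepsilon_s$. Choose $y_s\in N(x_s)$ with $g_s(y_s)\neq g(y_s)$. For $t\neq s$, the functions $g_s$ and $g$ agree on $N(x_t)$, so $y_s\notin N(x_t)$. Thus the three edges $\{x_s,y_s\}$ form an induced matching of $B$.

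If $H_i(D(B))\neq0$, then $H_{i+1}(D(B^+))\neq0$. Indeed, $D(B^+)$ is the union of the simplices $X_g=\{(x,g|_{N(x)}):x\in X\}$, each a copy of $2^X$. Let $c$ be a chain representing a nonzero class in $H_{i+1}(2^X\setminus D(B))$, and let $c_g$ be its copy in $X_g$. Put $z=\sum_g(-1)^{|g|}c_g$, where $|g|=\sum_yg(y)$. The copy of $F\in D(B)$ in $X_g$ is unchanged when we flip a coordinate of $g$ outside $N(F)$, so $\partial z=0$. The faces of $X_0$ which lie in another $X_g$ are exactly the copies of the faces of $D(B)$. Modulo the other simplices, $z$ therefore becomes the class of $c$, so $z$ is not a boundary.

Starting from one edge and iterating, we obtain bipartite graphs $B$ with $\mu(B)\leq2\nu(B)\leq4$ and $\rho(B)$ arbitrarily large. Since $\Ind(B)=\Delta(B,\{X,Y\})$, Lemma~\ref{sep} gives $r(B)\geq\rho(B)$. The sizes of these graphs grow like a tower of exponentials, so they do not show that the order $\log\log n$ is attained.
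\end{Example}

We turn to graphs whose regularity is close to the Matsuda--Murai bound $n-1$. In this range, induced paths alone give the answer up to a factor $3$.

\begin{Theorem}\label{stability}
For every graph $G$ on $[n]$,
\[
\tfrac13\bigl(n-1-\lambda(G)\bigr)\leq n-1-\reg(S/J_G)\leq n-1-\lambda(G).
\]
The constant $\frac13$ cannot be increased.
\end{Theorem}

\begin{proof}
Put $r=r(G)$. We know that $r\geq\lambda(G)$, so we have to prove that $\lambda(G)\geq3r-2n+2$. We may assume that $r\geq1$. Take $T\subset W$ and $\Delta$ as in the proof of Proposition~\ref{upper}, so that $H_r(\Delta)\neq0$.

We list the vertices of $W$ as $v_1,\ldots,v_m$, declaring each one {\em kept} or {\em dropped}. At any stage, let $O$ be the set of kept vertices and $U$ the set of unlisted ones. We maintain the condition
\[
H_{r-|O|}\bigl((\Delta/O)|_U\bigr)\neq0.
\]
By \eqref{les}, whichever vertex is listed next, one of the two declarations preserves it. At the end $U=\emptyset$, so exactly $r$ vertices are kept.

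Call a vertex of $U$ {\em active} if it has a neighbor in $O$. We choose the next vertex by depth-first search. If the previous vertex was kept, we list a vertex which it has just made active. Otherwise we list an active vertex if there is one, and a vertex of $T$ if there is none. Under this rule, each component of $G[O]$ begins with a vertex of $T$, and only the most recent component $O_1$ can have neighbors in $U$.

The rule can always be followed. First, if $U\neq\emptyset$ contains neither an active vertex nor a vertex of $T$, then $(\Delta/O)|_U$ is a full simplex, which has no homology. Second, suppose that $v$ is kept and makes no new vertex active, and consider the stage just before it is listed. If $v$ is not active, then it has no neighbor in $O\cup U$. If $v$ is active, then $v\notin T$ because $O\cup\{v\}\in\Delta$, and each neighbor of $v$ in $O\cup U$ lies in $O_1$ or is adjacent to $O_1$. In both cases $(\Delta/O)|_U$ is a cone with apex $v$, a contradiction.

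Thus, whenever $v_j$ is kept, $j<m$ and $v_{j+1}$ is adjacent to $v_j$ but to no earlier kept vertex. Cutting the list after each dropped vertex, we obtain $q=m-r$ paths with $r$ edges in total. Delete the first vertex of each path except the first, and the last vertex of each path except the last. This destroys at most $2q-2$ of the $r$ edges. If $v_h$ and $v_j$ survive and $h<j$, then $v_h$ and $v_{j-1}$ are kept. So $v_h$ is adjacent to $v_j$ only when $h=j-1$. The surviving vertices therefore induce a disjoint union of paths, and
\[
\lambda(G)\geq r-2(m-r)+2\geq3r-2n+2.
\]

For the last assertion, take $t$ disjoint paths $a_i,c_i,b_i$, and turn $A=\{a_1,\ldots,a_t\}$ and $B=\{b_1,\ldots,b_t\}$ into cliques. Then $n=3t$. The minimal nonfaces of $\Delta(G,\{A,B\})$ are $t$ disjoint triples, so $r\geq2t$ by Lemma~\ref{sep}. An induced union of paths has at most two vertices in each of $A$ and $B$, so $\lambda(G)\leq6$. Hence $n-1-r\leq t-1$, while $n-1-\lambda(G)\geq3t-7$.
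\end{proof}

\begin{Corollary}
If $\reg(S/J_G)\geq n-1-t$, then $G$ has an induced disjoint union of paths with at least $n-1-3t$ edges. In particular, one can delete at most $3t$ vertices from $G$ so that a disjoint union of at most $3t+1$ paths remains.
\end{Corollary}

The case $t=0$ is the conjecture of \cite{MM} proved in \cite{KS}.

\begin{thebibliography}{99}

\bibitem{CDG} A. Conca, E. De Negri, E. Gorla, {\em Cartwright--Sturmfels ideals associated to graphs and linear spaces}, J. Comb. Algebra {\bf 2} (2018), 231--257.

\bibitem{CV} A. Conca, M. Varbaro, {\em Square-free Gr\"obner degenerations}, Invent. Math. {\bf 221} (2020), 713--730.

\bibitem{CKV} A. Constantinescu, T. Kahle, M. Varbaro, {\em Linear syzygies, hyperbolic Coxeter groups and regularity}, Compos. Math. {\bf 155} (2019), 1076--1097.

\bibitem{DHS} H. Dao, C. Huneke, J. Schweig, {\em Bounds on the regularity and projective dimension of ideals associated to graphs}, J. Algebraic Combin. {\bf 38} (2013), 37--55.

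\bibitem{D} M. W. Davis, {\em Groups generated by reflections and aspherical manifolds not covered by Euclidean space}, Ann. of Math. {\bf 117} (1983), 293--324.

\bibitem{ERT} V. Ene, G. Rinaldo, N. Terai, {\em Licci binomial edge ideals}, J. Combin. Theory Ser. A {\bf 175} (2020), 105278.

\bibitem{EZ} V. Ene, A. Zarojanu, {\em On the regularity of binomial edge ideals}, Math. Nachr. {\bf 288} (2015), 19--24.

\bibitem{HW} D. Haussler, E. Welzl, {\em $\varepsilon$-nets and simplex range queries}, Discrete Comput. Geom. {\bf 2} (1987), 127--151.

\bibitem{HHHKR} J. Herzog, T. Hibi, F. Hreinsd\'ottir, T. Kahle, J. Rauh, {\em Binomial edge ideals and conditional independence statements}, Adv. in Appl. Math. {\bf 45} (2010), 317--333.

\bibitem{JK} A. V. Jayanthan, A. Kumar, {\em Regularity of binomial edge ideals of Cohen--Macaulay bipartite graphs}, Comm. Algebra {\bf 47} (2019), 4797--4805.

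\bibitem{KM} G. Kalai, R. Meshulam, {\em Intersections of Leray complexes and regularity of monomial ideals}, J. Combin. Theory Ser. A {\bf 113} (2006), 1586--1592.

\bibitem{KM2} G. Kalai, R. Meshulam, {\em Leray numbers of projections and a topological Helly-type theorem}, J. Topol. {\bf 1} (2008), 551--556.

\bibitem{KS} D. Kiani, S. Saeedi Madani, {\em The Castelnuovo--Mumford regularity of binomial edge ideals}, J. Combin. Theory Ser. A {\bf 139} (2016), 80--86.

\bibitem{L} A. LaClair, {\em Combinatorics of Castelnuovo--Mumford regularity of binomial edge ideals}, arXiv:2307.09179.

\bibitem{MM} K. Matsuda, S. Murai, {\em Regularity bounds for binomial edge ideals}, J. Commut. Algebra {\bf 5} (2013), 141--149.

\bibitem{Oh} M. Ohtani, {\em Graphs and ideals generated by some $2$-minors}, Comm. Algebra {\bf 39} (2011), 905--917.

\bibitem{PYZ} C. Pohoata, K. Yang, S. Zhang, {\em Colorful Helly via induced matchings}, arXiv:2501.17149.

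\bibitem{RSK} M. Rouzbahani Malayeri, S. Saeedi Madani, D. Kiani, {\em A proof for a conjecture on the regularity of binomial edge ideals}, J. Combin. Theory Ser. A {\bf 180} (2021), 105432.

\bibitem{SZ} P. Schenzel, S. Zafar, {\em Algebraic properties of the binomial edge ideal of a complete bipartite graph}, An. \c{S}tiin\c{t}. Univ. Ovidius Constan\c{t}a Ser. Mat. {\bf 22} (2014), 217--237.

\bibitem{Wei} C. A. Weibel, {\em An introduction to homological algebra}, Cambridge University Press, 1994.

\bibitem{W} R. Woodroofe, {\em Matchings, coverings, and Castelnuovo--Mumford regularity}, J. Commut. Algebra {\bf 6} (2014), 287--304.

\end{thebibliography}

\end{document}
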